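\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bf NODAL INTERSECTIONS FOR ARITHMETIC RANDOM WAVES\\ AGAINST A SURFACE OF ARBITRARY CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the length of the curve cut out on a fixed surface by the nodal set of a random Laplace eigenfunction on the three-dimensional torus. Maffucci found its asymptotic variance when the Gauss-Kronecker curvature never vanishes, and conjectured the same law for planes. We give the variance asymptotic for every compact piecewise smooth surface. Maffucci's law holds up to an explicit arithmetic term, carried by the points where the normal has a rational direction. His conjecture is true for every irrational plane and false for every rational one.

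The main ingredient is a power-saving bound for the number of pairs of lattice points on a sphere whose difference lies near a given line. We prove it by combining the determinant method with quantitative non-divergence in the space of lattices.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Nodal intersections for Laplace eigenfunctions}
The Laplace eigenfunctions on $\T^3=\R^3/\Z^3$ with eigenvalue $4\pi^2m$ are the trigonometric polynomials with frequencies in
\[
\E=\E_m:=\{\mu\in\Z^3:|\mu|^2=m\}.
\]
Write $N:=|\E|=r_3(m)$ and $R:=\sqrt m$. Throughout, $m$ is large and satisfies the customary condition $m\not\equiv0,4,7\pmod 8$, under which
\begin{equation}\label{N}
R^{1-\epsilon}\ll N\ll R^{1+\epsilon}.
\end{equation}
One may probe the zero set of an eigenfunction by intersecting it with a fixed surface. For real-analytic surfaces of nowhere zero curvature, Bourgain and Rudnick \cite{BR} proved that at high energy the intersection is non-empty and has length $O(\sqrt m)$. Flat surfaces behave differently: a piece of a rational plane can lie inside the nodal sets of eigenfunctions of arbitrarily high energy.

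\subsection{Arithmetic random waves}
Put $e(t):=e^{2\pi it}$. The {\em arithmetic random wave} \cite{ORW} is the real Gaussian field
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\E}a_\mu e(\ip\mu x),\qquad x\in\T^3,
\]
whose coefficients are standard complex Gaussians, independent apart from the constraint $a_{-\mu}=\overline{a_\mu}$.

\begin{defin}\label{def}
A {\em surface} $\Sigma\subset\T^3$ is a finite union of {\em patches} that meet only along their boundaries, each patch being the image of a closed plane triangle under a $C^\infty$ embedding. The {\bf nodal intersection length} is
\[
\cL=\cL_m:=h_1\{\sigma\in\Sigma:F(\sigma)=0\},
\]
with $h_1$ the $1$-dimensional Hausdorff measure.
\end{defin}

This covers all compact smooth $2$-dimensional submanifolds, with or without boundary, and also polyhedra. We denote by $A$ the area of $\Sigma$ and by $n(\sigma)$ a unit normal, chosen smoothly on each patch. Let
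\[
\cI:=\iint_{\Sigma^2}\ip{n(\sigma)}{n(\sigma')}^2\,d\sigma\,d\sigma'.
\]

\subsection{Prior work on nodal intersections for random waves}
Intersections against curves were studied by Rudnick-Wigman \cite{RW} on $\T^2$ and by Rudnick-Wigman-Yesha \cite{RWY} on $\T^3$. For surfaces, Maffucci \cite{M} showed that $\mathbb E[\cL]=\pi A\sqrt{m/3}$ and that $A^2/3\le\cI\le A^2$. His main theorem \cite[Theorem 1.3]{M} states that
\begin{equation}\label{old}
\Var(\cL)=\frac{\pi^2}{60}\frac mN\left[3\cI-A^2+O\big(m^{-1/28+o(1)}\big)\right],
\end{equation}
{\em provided the Gauss-Kronecker curvature of $\Sigma$ never vanishes}. In that setting Maffucci and Rossi \cite{MR} proved a central limit theorem when $\cI>A^2/3$, and obtained conditional results when $\cI=A^2/3$.

The curvature hypothesis excludes planes, cylinders, and all surfaces on which the curvature changes sign. For $\Sigma$ contained in a plane, Maffucci \cite[section 1.4]{Mp} conjectured that
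\begin{equation}\label{conj}
\Var(\cL)\sim\frac{\pi^2}{30}A^2\,\frac mN.
\end{equation}
He proved the upper bounds $\Var(\cL)\ll(m/N)N^{a+\epsilon}$, with $a=0$ for rational planes, and with $a=3/7$ or $a=3/4$ for irrational ones, according to their type.

\subsection{Statement of main results}
We write $\hat x:=x/|x|$. Let $\cB$ be the set of primitive vectors of $\Z^3$, taken up to sign. For $b\in\cB$, let $g_b$ be the reflection in the plane $b^\perp$, and set
\[
\E_b:=\{\mu\in\E:g_b\mu\in\Z^3\},\qquad N_b:=|\E_b|,\qquad\Sigma_b:=\{\sigma\in\Sigma:n(\sigma)=\pm\hat b\}.
\]
If $q=q(b)$ is the odd part of $|b|^2$, then $\E_b$ consists of the $\mu\in\E$ with $q\mid\ip\mu b$. Define
\begin{equation}\label{J}
\cJ_m:=\frac5{2N}\sum_{b\in\cB}\ \sum_{\mu\in\E_b}\big(1-3\ip{\hat\mu}{\hat b}^2\big)^2\left|\int_{\Sigma_b}e(\ip{\mu-g_b\mu}\sigma)\,d\sigma\right|^2 .
\end{equation}
One has $0\le\cJ_m\le10A^2$, and $\cJ_m=0$ if every $\Sigma_b$ has area zero.

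We say that $\Sigma$ has {\em finite type} if, at each point of each patch, some derivative of $n$ of positive order is non-zero. This holds when the two principal curvatures never vanish together. It also holds for every connected real-analytic surface that is not planar.

\begin{thm}\label{main}
Let $\Sigma\subset\T^3$ be any surface as in Definition \ref{def}. As $m\to\infty$, $m\not\equiv0,4,7\pmod8$,
\begin{equation}\label{var}
\Var(\cL)=\frac{\pi^2}{60}\frac mN\left[3\cI-A^2+\cJ_m+o(1)\right].
\end{equation}
If $\Sigma$ has finite type, then $\cJ_m=0$ and the term $o(1)$ is $O(m^{-\delta})$ for some $\delta=\delta(\Sigma)>0$.
\end{thm}

In particular, $\Var(\cL)\ll m/N$ for every surface. Our next result settles conjecture \eqref{conj}. A plane is {\em rational} if its normal is parallel to an integer vector.

\begin{thm}\label{plane}
Let $\Sigma$ be a surface contained in the image in $\T^3$ of an affine plane.
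\begin{enumerate}
\item[(i)] If the plane is not rational, then \eqref{conj} holds.
\item[(ii)] If the plane has normal $b\in\cB$, then for $m$ coprime to $q=q(b)$,
\[
\Var(\cL)=\frac{\pi^2}{30}A^2\,\frac mN\left[1+\rho_b(m)+O(m^{-\delta})\right],\qquad
\rho_b(m):=\frac1q\prod_{p\mid q}\frac{1+\left(\frac{-m}p\right)}{1+1/p},
\]
where $\delta>0$ is absolute. Hence \eqref{conj} fails, for instance along $m\equiv-1\pmod q$.
\end{enumerate}
\end{thm}

Part (i) needs no Diophantine condition. For a coordinate plane $q=1$, and the variance is asymptotically twice the conjectured value. We also extend the central limit theorem of \cite{MR}.

\begin{thm}\label{clt}
Let $\Sigma$ be any surface. Along any sequence of $m\not\equiv0,4,7\pmod 8$ tending to infinity on which $3\cI-A^2+\cJ_m$ is bounded away from zero, $(\cL-\mathbb E[\cL])/\sqrt{\Var(\cL)}$ converges in law to a standard Gaussian. In particular, this holds for every plane.
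\end{thm}

These results rest on the following statement about lattice points.

\begin{thm}\label{tube}
There is an absolute $\delta>0$ with the following property. For every $m$ and every unit vector $\omega$, there is $b\in\cB$ such that
\[
\#\{(\mu,\nu)\in\E^2:\ |(\mu-\nu)\times\omega|\le1,\ \ \mu-\nu\notin\Z b\}\ll R^{1-\delta}.
\]
The implied constant is absolute.
\end{thm}

One line has to be excluded: if $\omega$ is a coordinate vector, the reflection in $\omega^\perp$ gives about $N$ off-diagonal pairs.

\subsection{Outline of the proofs and plan of the paper}
For $\mu,\nu\in\E$, let
\begin{equation}\label{T}
T_{\mu\nu}:=\int_\Sigma\big(3\ip{\hat\mu}{\hat\nu}-3\ip{\hat\mu}n\ip{\hat\nu}n-2\big)\,e(\ip{\mu-\nu}\sigma)\,d\sigma .
\end{equation}
Put $M:=4\pi^2m/3$.

\begin{prop}[Approximate variance formula]\label{approx}
For any surface, $\cL$ is square integrable, its projection onto the second Wiener chaos is
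\begin{equation}\label{L2}
\cL[2]=\frac{\sqrt M}{8N}\sum_{\mu,\nu}a_\mu\overline{a_\nu}\,T_{\mu\nu},
\end{equation}
and $\Var(\cL-\cL[2])\ll m^{5/12+\epsilon}$. Moreover,
\[
\Var(\cL)=\frac{\pi^2}{24}\frac m{N^2}\sum_{\mu,\nu}|T_{\mu\nu}|^2+O(m^{5/12+\epsilon}).
\]
\end{prop}

The diagonal terms produce the main term of \eqref{old}. Curvature gives $T_{\mu\nu}\ll|\mu-\nu|^{-1}$, which is how the other terms are removed in \cite{M}. For a plane there is no decay along the normal, and one must count the pairs whose difference lies in a tube of radius $1$. The divisor bound gives $R^{1+\epsilon}$ such pairs, as many as there are diagonal terms. Theorem \ref{tube} supplies the missing saving.

To prove it, we observe that $\nu$ is close to the mirror image of $\mu$. A determinant computation then shows that the pairs with $\mu$ in a cap of radius $\sqrt R$ satisfy an algebraic equation of bounded degree. By itself this says nothing, because a typical cap holds about one point. However, the non-divergence estimate of Kleinbock and Margulis \cite{KM} lets us use {\em the same equation for almost all caps}, and the solutions of one equation can be counted.

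Proposition \ref{approx} is proven in section \ref{secapp}. Section \ref{seclp} collects facts on lattice points, and section \ref{sectube} proves Theorem \ref{tube}. In section \ref{sec2} we pass from tubes to general surfaces and prove Theorem \ref{main}. Section \ref{sec4} bounds the fourth moment of the covariance function. Theorems \ref{plane} and \ref{clt} are proven in section \ref{secpl}, and two arithmetic lemmas in appendix \ref{appa}.

The letters $\epsilon$ and $\delta$ denote, respectively, an arbitrarily small and a suitably small positive number, not always the same. Implied constants may depend on $\Sigma$ and $\epsilon$.

\subsection{Future directions}
We do not simplify the sum \eqref{J} when a set $\Sigma_b$ of positive area fails to lie in one plane. That would call for estimates on $\sum_{\mu\in\E_b}e(\alpha\ip\mu b)$ with $\alpha$ irrational. The exponent we obtain in Theorem \ref{tube} is very small, and finding the best one is an open problem. When the main term of \eqref{var} vanishes, our theorem gives only an upper bound.

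\section{Approximate variance formula: proof of Proposition \ref{approx}}\label{secapp}
We combine the singular set method of \cite{ORW,RW,M} with the chaos expansion, as in \cite{MR}. Let $r(x):=N^{-1}\sum_\mu e(\ip\mu x)$ be the covariance function of $F$, and let
\[
r_*(x):=\sum_{|\alpha|\le2}R^{-|\alpha|}|\partial^\alpha r(x)|.
\]

\begin{lemma}\label{4mom}
For any surface, $\iint_{\Sigma^2}r_*(\sigma-\sigma')^4\,d\sigma\,d\sigma'\ll R^{-7/6+\epsilon}$.
\end{lemma}

This lemma is proven in section \ref{sec4}.

\subsection{The length in a small cell}
Cut each parameter triangle into $\lceil R/c_0\rceil^2$ congruent triangles, with $c_0>0$ small and fixed. Their images, called {\em cells}, have diameter $O(c_0/R)$ and area $\asymp R^{-2}$. Let $Z(\sigma)\in\R^2$ be the surface gradient of $F/\sqrt M$ in a smooth orthonormal frame. By the symmetries of $\E$, the vector $X(\sigma):=(F(\sigma),Z(\sigma))$ is standard Gaussian in $\R^3$. For a cell $U$, put
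\[
\cL_t(U):=\sqrt M\int_U\Phi_t(X(\sigma))\,d\sigma,\qquad\Phi_t(x,z):=\frac1{2t}\mathbf 1_{[-t,t]}(x)\,|z| .
\]
Almost surely $X$ has no zero, by Bulinskaya's lemma \cite[Proposition 6.11]{AW}. By Fubini's theorem, the nodal set almost surely meets the cell boundaries in length zero. The co-area formula therefore shows that $\cL_t(U)$ tends almost surely to the nodal length $\cL(U)$ in $U$ as $t\to0$, and $\cL=\sum_U\cL(U)$.

Let $\sigma\ne\sigma'$ lie in one cell. Taylor expansion gives $1-r(\sigma-\sigma')^2\gg R^2|\sigma-\sigma'|^2$. Condition on $(F(\sigma),F(\sigma'))=\xi$, and write the density of this vector as $(2\pi)^{-1}(1-r^2)^{-1/2}\exp(-h(\xi)/2)$. Every coordinate of $Z(\sigma)$ and $Z(\sigma')$ has conditional variance at most $1$, and conditional mean at most $h(\xi)^{1/2}$ in modulus. So the density times the conditional expectation of $|Z(\sigma)||Z(\sigma')|$ is $O((1-r^2)^{-1/2})$, uniformly in $\xi$. It is also continuous in $\xi$. Consequently
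\begin{equation}\label{cell}
\mathbb E[\cL_t(U)\cL_{t'}(U)]\ll R^2\iint_{U^2}\frac{d\sigma\,d\sigma'}{R|\sigma-\sigma'|}\ll R^{-2},
\end{equation}
and by dominated convergence the left side has a limit as $t,t'\to0$. Thus $\cL_t(U)$ is Cauchy in $L^2$, and converges to $\cL(U)$ in $L^2$.

\subsection{The proof of Proposition \ref{approx}}
Let $\Phi_{t,k}$ be the Hermite component of $\Phi_t$ of degree $k$. It vanishes for odd $k$. The normalised Hermite polynomials times the Gaussian density are uniformly bounded, so the Hermite coefficients of $\mathbf 1_{[-t,t]}/2t$ are $O(1)$. Hence $\|\Phi_{t,k}\|^2\ll\mathbb E|Z|^2\ll1$ in the Gaussian $L^2$ norm, uniformly in $t$ and $k$. From $\mathbb E|Z|=\mathbb E[|Z|(|Z|^2-2)]=\sqrt{\pi/2}$ we find
\[
\lim_{t\to0}\Phi_{t,2}(x,z)=\frac12\left(\frac{|z|^2-2}4-\frac{x^2-1}2\right)=\frac{|z|^2-2x^2}8 .
\]
Inserting the Fourier series of $F$ gives \eqref{L2}.

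The matrix $T$ is Hermitian of trace zero, and $T_{-\mu,-\nu}=\overline{T_{\mu\nu}}$. It thus defines a real quadratic form on the real space $\{a:a_{-\mu}=\overline{a_\mu}\}$, in which $(a_\mu)$ is a standard Gaussian vector. If $\theta_i$ are the eigenvalues of $T$, then
\begin{equation}\label{diagonalise}
\cL[2]=\frac{\sqrt M}{8N}\sum_{i=1}^N\theta_i(\xi_i^2-1)
\end{equation}
with independent standard real Gaussians $\xi_i$. Therefore $\Var(\cL[2])=\frac{\pi^2m}{24N^2}\sum|T_{\mu\nu}|^2$.

It remains to bound the chaoses of order at least $4$. Let $\cL_t^*(U)$ be the projection of $\cL_t(U)$ onto them. Let $C=C(\sigma,\sigma')$ be the cross-covariance matrix of $X(\sigma)$ and $X(\sigma')$; its operator norm satisfies $\|C\|\ll r_*(\sigma-\sigma')$. Covariances of Hermite polynomials of degree $k$ are given by the $k$-th symmetric power of $C$, so
\[
\big|\mathbb E[\Phi_{t,k}(X(\sigma))\Phi_{t,k}(X(\sigma'))]\big|\le\|C\|^k\|\Phi_{t,k}\|^2 .
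\]
If $\|C\|\le1/2$ throughout $U\times U'$, summing over $k\ge4$ yields
\begin{equation}\label{cov}
\big|\mathbb E[\cL_t^*(U)\cL_t^*(U')]\big|\ll R^2\iint_{U\times U'}r_*^4\,d\sigma\,d\sigma'.
\end{equation}
Otherwise $r_*\gg1$ throughout $U\times U'$, because $r_*$ is $O(R)$-Lipschitz and $c_0$ is small. The right side of \eqref{cov} is then $\gg R^{-2}$, and \eqref{cov} follows from \eqref{cell} and Cauchy-Schwarz. We sum over all pairs of cells, let $t\to0$ and apply Lemma \ref{4mom}. This gives $\Var(\cL-\cL[2])\ll R^{5/6+\epsilon}$, and orthogonality of the chaoses completes the proof. \qed

\section{Lattice points on spheres}\label{seclp}
\subsection{Background}
Uniformly over all planes $\Pi$, one has Jarn\'ik's bound \cite[(2.6)]{BR}
\begin{equation}\label{jarnik}
|\E\cap\Pi|\ll R^\epsilon .
\end{equation}
If $\mu-\nu=v$ then $2\ip\mu v=|v|^2$. So each $v\ne0$ is a difference of points of $\E$ in $O(R^\epsilon)$ ways. Since $\mu-g_b\mu\in\Z b$ for $\mu\in\E_b$, we also get
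\begin{equation}\label{Nbtriv}
N_b\ll R^\epsilon(1+R/|b|).
\end{equation}
By the Linnik-Pall bound \cite[section 2.3]{BRS}, for $0<h<2m$ there are $O(\gcd(m,h)^{1/2}m^\epsilon)$ pairs with $|\mu-\nu|^2=2h$. Summing over $h$ gives, for each fixed $c$,
\begin{equation}\label{linnik}
\#\{(\mu,\nu)\in\E^2:|\mu-\nu|\le c\sqrt R\}\ll R^{1+\epsilon}.
\end{equation}
Benatar and Maffucci \cite[Theorem 1.7]{BM} proved that
\begin{equation}\label{C6}
\#\{(\mu_1,\dots,\mu_6)\in\E^6:\mu_1+\dots+\mu_6=0\}\ll N^{11/3+\epsilon}.
\end{equation}
Finally, the lattice points equidistribute \cite{D,DSP,Iw} (see also \cite[section 4.1]{M}). For a fixed polynomial $f$,
\begin{equation}\label{duke}
\frac1N\sum_{\mu\in\E}f(\hat\mu)=\int_{\mathcal S^2}f(z)\frac{dz}{4\pi}+O(m^{-1/28+\epsilon}).
\end{equation}

\subsection{Lemmas on rational reflections}
The factor $R^\epsilon$ makes \eqref{Nbtriv} too weak when $|b|$ grows slowly with $m$. This range matters for planes that are very well approximated by rational ones.

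\begin{lemma}\label{Nb}
We have $\displaystyle\lim_{H\to\infty}\ \limsup_{m\to\infty}\ \sup_{|b|\ge H}N_b/N=0$.
\end{lemma}

\begin{lemma}\label{fixedb}
For fixed $b\in\cB$ and $m$ coprime to $q(b)$,
\[
\frac1N\sum_{\mu\in\E_b}\big(1-3\ip{\hat\mu}{\hat b}^2\big)^2=\frac45\rho_b(m)+O_b(m^{-1/28+\epsilon}).
\]
\end{lemma}

Both lemmas are proven in appendix \ref{appa}.

\section{Differences near a line: proof of Theorem \ref{tube}}\label{sectube}
\subsection{Statement of auxiliary lemmas}
Let $\Pi$ be either $\R^3$ or an affine plane. Denote by $I_\Pi\subset\R[\mu,\nu]$ the ideal generated by $|\mu|^2-m$, by $|\nu|^2-m$ and, when $\Pi$ is a plane, by the linear equation expressing $\mu-\nu\in\Pi$.

\begin{lemma}\label{prime}
The ideal $I_\Pi$ is prime, also over $\mathbb C$, and its complex zero set has dimension $\dim\Pi+1$.
\end{lemma}

\begin{proof}
Put $k=\dim\Pi$ and $v=\mu-\nu$. We have the two equations $\ip\mu\mu=m$ and $2\ip\mu v=\ip vv$ on $\mathbb C^3\times\Pi_{\mathbb C}$, so each component has dimension at least $k+1$. The fibres over $v\ne0$ have dimension at most $1$, and the fibre over $0$ has dimension $2<k+1$. Hence every component dominates $\Pi_{\mathbb C}$. When $\ip vv\ne0,4m$, the fibre is a smooth conic. So the scheme is irreducible, generically reduced, and of dimension $k+1$. Being a complete intersection, it is reduced.
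\end{proof}

\begin{prop}\label{aux}
There are absolute constants $D\in\mathbb N$ and $0<\eta_0<1$ with the following property. Let $g\in O(3)$, and let $\Pi$ be $\R^3$ or a plane whose normal vector is fixed by $g$. Then there are a polynomial $P\notin I_\Pi$ of degree at most $2D$, and a set $\E^*\subset\E$ with $|\E^*|\ll R^{1-\eta_0}$, such that $P(\mu,\nu)=0$ whenever
\[
\mu\in\E\setminus\E^*,\qquad\nu\in\E,\qquad\mu-\nu\in\Pi,\qquad|g\nu-\mu|\le R^{\eta_0}.
\]
The implied constant is absolute.
\end{prop}

For a real polynomial $P$ of degree at most $2D$ and $v\in\R^3$, let
\[
Y_v:=\{\mu\in\R^3:|\mu|=|\mu-v|=R,\ P(\mu,\mu-v)=0\}.
\]

\begin{lemma}\label{curve}
Let $v(\tau)=v_0+\tau b$ with $v_0,b\in\Z^3$ and $b\ne0$, and let $K\gg R^{1/3}$. The sum of $|Y_{v(\tau)}\cap\Z^3|$, over the integers $|\tau|\le K$ for which $Y_{v(\tau)}$ is finite, is $O(KR^{-1/36})$, uniformly in $P,v_0,b$.
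\end{lemma}

We use freely the standard uniformity properties of semialgebraic sets of bounded complexity, that is, sets defined by boundedly many polynomials of bounded degree \cite{BCR}.

\subsection{Proof of Theorem \ref{tube} assuming Proposition \ref{aux} and Lemma \ref{curve}}
The differences to be counted lie in the convex body
\[
\mathcal T:=\{v:|\ip v\omega|\le2R,\ |v\times\omega|\le1\},
\]
which contains the unit ball and has volume $\asymp R$. Choose a basis $b_1,b_2,b_3$ of $\Z^3$ reduced with respect to $\mathcal T$. By Minkowski's second theorem, there are $K_1\ge K_2\ge K_3\ge1$ with $K_1K_2K_3\asymp R$ such that
\begin{equation}\label{box}
\mathcal T\cap\Z^3\subset\Big\{\sum t_ib_i:|t_i|\le K_i\Big\},\qquad|b_i|\ll\frac R{K_i},\qquad|b_i\times\omega|\ll\frac1{K_i}.
\end{equation}
We take $b=b_1$ and $\eta=\eta_0/10$. By \eqref{jarnik}, the differences $v\in\mathcal T$ with $0<|v|<R^{1-\eta}$ account for $O(R^{1-\eta+\epsilon})$ pairs. From now on $v=\mu-\nu$ satisfies $|v|\ge R^{1-\eta}$.

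\medskip
\underline{First case: $K_2\ge R^\eta$.}
If $K_3\ge R^\eta$, put $\Pi=\R^3$ and $\omega'=\omega$. If $K_3<R^\eta$, let $\Pi$ run over the $O(R^\eta)$ planes on which $t_3$ is a fixed integer with $|t_3|\le K_3$. Their common normal $b_1\times b_2$ has length at least $1$, and by \eqref{box}
\[
|\ip{b_1\times b_2}\omega|\ll(K_1K_2)^{-1}\ll R^{\eta-1}.
\]
So we may choose a unit vector $\omega'\perp b_1\times b_2$ with $|\omega-\omega'|\ll R^{\eta-1}$.

In both situations Proposition \ref{aux} applies to $\Pi$ and the reflection $g$ in $\omega'^\perp$. The reflection in $v^\perp$ sends $\nu$ to $\mu$, and the lines $\R v$ and $\R\omega'$ make an angle $O(R^{\eta-1})$. Hence $|g\nu-\mu|\ll R^\eta$. In particular, each $\mu$ has $O(R^{3\eta})$ partners $\nu$. The pairs with $\mu\in\E^*$, summed over all $\Pi$, therefore number $O(R^{1-\eta_0+4\eta})$. All the other pairs satisfy $\mu\in Y_v$.

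The set of $v\in\Pi$ with $Y_v$ infinite has empty interior in $\Pi$. Otherwise $P$ would vanish on a set of real zeros of $I_\Pi$ of dimension $\dim\Pi+1$, and Lemma \ref{prime} would give $P\in I_\Pi$. This set of $v$ has bounded complexity, so it lies in a hypersurface of $\Pi$ of bounded degree. The coordinates $t_i$ that vary on $\Pi$ all have $K_i\ge R^\eta$, so the hypersurface contains a proportion $O(R^{-\eta})$ of the points of the box \eqref{box} in $\Pi$. By \eqref{jarnik}, such $v$ account for $O(R^{1-\eta+\epsilon})$ pairs in total.

For the remaining $v$, we apply Lemma \ref{curve} on each of the $O(K_2K_3)$ lines of the box parallel to $b_1$, noting that $K_1\gg R^{1/3}$. They contribute $O(R^{1-1/36})$.

\medskip
\underline{Second case: $K_2<R^\eta$.}
Now $v$ lies on one of $O(R^{2\eta})$ lines parallel to $b$. Fix one of them other than $\R b$. The component $v'\ne0$ of $v$ orthogonal to $b$ is constant on it, and \eqref{box} gives
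\[
|b||v'|=|v\times b|\le|v||b\times\omega|+|b||v\times\omega|\ll R/K_1\ll R^{2\eta}.
\]
Put $k:=\ip{\mu+\nu}b\in\Z$. The relation $\ip{\mu+\nu}v=0$ reads
\[
k\ip vb/|b|^2+\ip{\mu+\nu}{v'}=0.
\]
Since $|\ip vb|\gg|b|R^{1-\eta}$, it forces $k\ll R^{3\eta}$. It may also be written as
\[
k\,(2\ip\mu b-k)/|b|^2+2\ip\mu{v'}-|v'|^2=0 .
\]
For each $k$ this confines $\mu$ to a plane, with normal $kb/|b|^2+v'\ne0$. Moreover $\mu$ and $k$ determine $v$. By \eqref{jarnik} there are $O(R^{5\eta+\epsilon})$ pairs in all. \qed

\subsection{A consequence of quantitative non-divergence}
By a {\em polynomial family} of degree $l$ we mean positive definite quadratic forms $Q_y$ on $\R^s$, indexed by $y\in\R^2$, whose coefficients are polynomials in $y$ of degree at most $l$. Let $B:=\{|y|\le2\}$.

\begin{prop}[{Kleinbock-Margulis \cite[Theorem 5.2]{KM}}]\label{km}
Let $G_y$ be a polynomial family of degree $l$ on $\R^s$. Suppose that the Gram determinant of each non-zero primitive subgroup of $\Z^s$ has supremum at least $c>0$ over $B$. Then, for $t>0$,
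\[
\operatorname{meas}\{y\in B:G_y(x)\le t\text{ for some }x\in\Z^s\setminus\{0\}\}\ll t^\alpha,
\]
where $\alpha>0$ and the implied constant depend only on $s,l,c$.
\end{prop}

This is the cited theorem for the map $y\mapsto G_y^{1/2}$. The covolumes are square roots of polynomials of bounded degree, so they are $(C,\alpha)$-good by the Remez inequality. In the next lemma, the device of dividing by an extremal subgroup comes from the Harder-Narasimhan arguments of Breuillard and de Saxc\'e \cite{BS,S}.

\begin{lemma}\label{subspace}
Let $Q_y$ be a polynomial family of degree $l$ on $\R^s$, with $\det Q_0\ge J^{3s}$ for some $J>1$. Then there is a primitive subgroup $\Delta_0\subsetneq\Z^s$ such that
\[
\operatorname{meas}\{y\in B:Q_y(x)\le J\text{ for some }x\in\Z^s\setminus\Delta_0\}\ll J^{-\alpha},
\]
where $\alpha>0$ and the implied constant depend only on $s,l$.
\end{lemma}

\begin{proof}
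For a primitive subgroup $\Delta$, let $d_y(\Delta)$ be its Gram determinant for $Q_y$, with $d_y(\{0\})=1$. Put $d(\Delta)=\sup_Bd_y(\Delta)$. Only finitely many $\Delta$ have $d(\Delta)$ below a given bound, so we may choose $\Delta_0$ minimising $d(\Delta)J^{-2\operatorname{rank}\Delta}$. This quantity equals $1$ for $\{0\}$ and exceeds $1$ for $\Z^s$. Hence $\Delta_0\ne\Z^s$.

Let $\overline Q_y$ be the quotient form on $\R^s/\R\Delta_0$, and set
\[
G_y:=J^{-2}\,\frac{d_y(\Delta_0)}{d(\Delta_0)}\,\overline Q_y .
\]
This is a polynomial family of bounded degree, because $d_y(\Delta_0)\overline Q_y(x)$ is the Gram determinant of a basis of $\Delta_0$ together with $x$. If $\Delta\supset\Delta_0$ is primitive and $\Delta/\Delta_0$ has rank $j\ge1$, then the Gram determinant of $\Delta/\Delta_0$ for $G_y$ is
\[
J^{-2j}\,d_y(\Delta)\,d_y(\Delta_0)^{j-1}/d(\Delta_0)^j .
\]
For polynomials of bounded degree, the sup norm on $B$ of a product is comparable to the product of the sup norms. So the supremum of this determinant is $\gg J^{-2j}d(\Delta)/d(\Delta_0)\ge1$, by the choice of $\Delta_0$. On $B$ we have $G_y(x)\le J^{-2}Q_y(x)$. The lemma follows from Proposition \ref{km}, applied to $\Z^s/\Delta_0$ with $t=1/J$.
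\end{proof}

\subsection{The proof of Proposition \ref{aux}}
The first two steps are a determinant computation in the manner of Bombieri-Pila \cite{BP}, with weighted monomials as in Evertse-Ferretti \cite{EF}.

\medskip
\underline{Step 1: monomials.}
Fix an orthonormal frame $o_1,o_2,o_3$, with $o_1$ normal to $\Pi$ if $\Pi$ is a plane. It suffices to treat the hemisphere $\ip\mu{o_3}\ge0$ with a polynomial of degree at most $D$. Indeed, we may do the same with $-o_3$ and multiply the two polynomials, as $I_\Pi$ is prime.

Introduce the affine coordinates
\begin{equation}\label{coord}
u_1=\frac{\ip\mu{o_1}}R,\quad u_2=\frac{\ip\mu{o_2}}R,\quad u_3=1-\frac{\ip\mu{o_3}}R,\qquad w_i=\frac{\ip{g\nu-\mu}{o_i}}R\quad(i=1,2,3).
\end{equation}
The ideal $I_\Pi$ is generated by
\begin{gather*}
u_1^2+u_2^2+u_3^2-2u_3,\\
2u_1w_1+2u_2w_2+2(1-u_3)w_3+w_1^2+w_2^2+w_3^2,
\end{gather*}
and, if $\Pi$ is a plane, by $w_1-c$ for a constant $c$. Here we used $go_1=o_1$. We may assume $|c|\le2$, as otherwise there are no pairs.

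Order monomials first by degree, then by $4\deg_{u_1}+3\deg_{u_2}+2\deg_{w_2}$, and then lexicographically. The leading monomials of the generators are $u_1^2$, $u_2w_2$ and, for a plane, $w_1$. They are pairwise coprime, so the generators form a Gr\"obner basis. Call a monomial {\em standard} if no leading monomial divides it. For each $d$, the standard monomials of degree at most $d$ form a basis of the image $\mathcal A_d$ in $\R[\mu,\nu]/I_\Pi$ of the polynomials of degree at most $d$. Let $\mathfrak m_1,\dots,\mathfrak m_s$ be this basis of $\mathcal A_D$.

Give $u_1,u_2,u_3,w_1,w_2,w_3$ the {\em weights} $\frac12,\frac12,1,1,1,\frac32$, and put
\[
\Gamma:=\sum_{j=1}^s(\operatorname{wt}\mathfrak m_j-\deg\mathfrak m_j)=\frac12\sum_{j=1}^s(\deg_{w_3}\mathfrak m_j-\deg_{u_1}\mathfrak m_j-\deg_{u_2}\mathfrak m_j).
\]
Let $k=\dim\Pi+1$. The standard monomials fall into four families: the exponent of $u_1$ is $0$ or $1$, and either $u_2$ or $w_2$ is absent. The overlaps contain $O(D^{k-1})$ monomials. Each family has $k$ free variables, and the exponents of any one of them add up to $D^{k+1}/(k+1)!+O(D^k)$. Now $w_3$ is free in all four families, whereas $u_2$ is free in only two. Therefore
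\[
\Gamma=\frac{D^{k+1}}{(k+1)!}+O(D^k).
\]
Fix $D$ so that $\Gamma\ge1$ for both $k=3$ and $k=4$.

\medskip
\underline{Step 2: a family of quadratic forms.}
Choose monomials $f_1,\dots,f_s$ in the six Cartesian coordinates of $(\mu,\nu)$ by successively extending bases of $\mathcal A_0\subset\dots\subset\mathcal A_D$. Then $\sum\deg f_i=\sum\deg\mathfrak m_j$. For $x\in\R^s$, let $\ell_x$ be the linear functional on $\mathcal A_D$ with $\ell_x(f_i)=x_i$.

For $y\in\R^2$, rotate the frame by the rotation attached, in that frame, to the quaternion $1+y_1\mathbf i+y_2\mathbf j$. This gives an orthonormal frame $o_i(y)$ for which the vectors $(1+|y|^2)o_i(y)$ are quadratic polynomials in $y$, and
\[
o_3(y)=\frac{2y_2o_1-2y_1o_2+(1-|y|^2)o_3}{1+|y|^2}.
\]
Form the coordinates \eqref{coord} in the frame $o_i(y)$. Multiply each by $(1+|y|^2)R^{\operatorname{wt}}$, where $\operatorname{wt}$ is its weight, and call the results $\xi^y=(\xi^y_1,\dots,\xi^y_6)$. Define
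\[
Q_y(x):=\sum_{|\beta|\le D}\ell_x\big((\xi^y)^\beta\big)^2 .
\]
The monomials $(\xi^y)^\beta$ span $\mathcal A_D$ for every $y$, so $Q_y$ is a polynomial family of degree $4D$.

Each $R^{-\deg f_i}f_i$ is a polynomial in the coordinates \eqref{coord} with bounded coefficients. Reducing by the Gr\"obner basis, we get $R^{-\deg f_i}f_i=\sum_jc_{ij}\mathfrak m_j$ in $\mathcal A_D$, with $c_{ij}\ll1$. So the matrix expressing the $R^{\operatorname{wt}\mathfrak m_j}\mathfrak m_j$ in terms of the $f_i$ has determinant $R^\Gamma/\det(c_{ij})$, which is $\gg R^\Gamma$ in modulus. Keeping only the standard monomials in the sum defining $Q_0$, we obtain
\[
\det Q_0\gg R^{2\Gamma}\ge R^2 .
\]

\medskip
\underline{Step 3: one polynomial for almost all caps.}
Apply Lemma \ref{subspace} with $J=R^{1/(3s)}$. Let $S\subset B$ be the set appearing there, so that $\operatorname{meas}(S)\ll J^{-\alpha}$. Choose a non-zero vector $(p_i)$ orthogonal to $\Delta_0$, and put $P:=\sum p_if_i$. Then $P\notin I_\Pi$.

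Take $\eta_0\le1/(7sD)$. Let $\E^*$ be the set of $\mu\in\E$ in the hemisphere for which some $\nu\in\E$ satisfies
\[
\mu-\nu\in\Pi,\qquad|g\nu-\mu|\le R^{\eta_0},\qquad P(\mu,\nu)\ne0 .
\]
For such a pair, $x:=(f_i(\mu,\nu))_i$ lies in $\Z^s\setminus\Delta_0$, and $\ell_x$ is evaluation at $(\mu,\nu)$. Write $\hat\mu=o_3(y_\mu)$ with $|y_\mu|\le1$, and let $B_\mu$ be the disc of radius $R^{-1/2}$ about $y_\mu$.

Let $y\in B_\mu$, so that $|o_3(y)-\hat\mu|\ll R^{-1/2}$. In the frame $o_i(y)$ we then have
\[
u_1,u_2\ll R^{-1/2},\qquad u_3\ll R^{-1},\qquad w_1,w_2\ll R^{\eta_0-1}.
\]
Moreover, $|g\nu|=|\mu|$ gives $2\ip{g\nu-\mu}\mu=-|g\nu-\mu|^2$, whence $w_3\ll R^{\eta_0-3/2}$. So all the $\xi^y_i$ are $O(R^{\eta_0})$ at $(\mu,\nu)$, and $Q_y(x)\ll R^{2D\eta_0}=o(J)$. This shows that $B_\mu\subset S$.

If $B_\mu$ meets $B_{\mu'}$, then $|\mu-\mu'|\ll\sqrt R$. By Cauchy-Schwarz and \eqref{linnik},
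\[
\Big(\frac{\pi|\E^*|}R\Big)^2=\Big(\int_S\sum_{\mu\in\E^*}\mathbf 1_{B_\mu}\Big)^2\le\operatorname{meas}(S)\int\Big(\sum_{\mu\in\E^*}\mathbf 1_{B_\mu}\Big)^2\ll J^{-\alpha}R^\epsilon .
\]
Hence $|\E^*|\ll R^{1-\eta_0}$, provided that also $\eta_0\le\alpha/(7s)$. \qed

\subsection{The proof of Lemma \ref{curve}}
We use D\"orge's divided difference argument \cite{Do}. Consider the set of real $(\tau,\mu)$ such that $|\tau|\le K$, the set $Y_{v(\tau)}$ is finite, and $\mu\in Y_{v(\tau)}$. It is a union of $O(1)$ points and $O(1)$ graphs, over open intervals, of analytic semialgebraic maps $\mu(\tau)$ of bounded complexity.

No such map is a polynomial. Otherwise $\mu(\tau)$ and $\mu(\tau)-v(\tau)$ would be real polynomial maps of constant norm, hence constant, contradicting $b\ne0$. Let $\varphi$ be a coordinate of $\mu(\tau)$ that is not a polynomial. After $O(1)$ further subdivisions, $\varphi^{(8)}$ is monotone and has no zero.

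Since $|\varphi|\le R$, taking an eighth difference shows that the interval on which $|\varphi^{(8)}|\ge1/R$ has length $O(R^{1/4})$. In the complementary interval, let $\tau_0<\dots<\tau_8$ be integers at which $\varphi$ is an integer. The divided difference of $\varphi$ at these points is a value of $\varphi^{(8)}/8!$, so it is non-zero and smaller than $1/R$ in modulus. It is also a rational number whose denominator divides $\prod_{i<j}(\tau_j-\tau_i)$. Hence $\tau_8-\tau_0\ge R^{1/36}$. The total count is $O(R^{1/4}+KR^{-1/36})=O(KR^{-1/36})$. \qed

\section{The second chaos: proof of Theorem \ref{main}}\label{sec2}
\subsection{Statement of estimates}
Let $H_0:=R^{1/20}$ and $\theta:=R^{-3/20}$. A pair $\mu\ne\nu$ is called {\em resonant} if $\mu-\nu$ is a multiple of some $b\in\cB$ with $|b|\le H_0$, and {\em non-resonant} otherwise. Put
\[
A_b':=\operatorname{area}\{\sigma\in\Sigma:0<|n(\sigma)\times\hat b|\le\theta\},\qquad\Xi_m:=\sum_{|b|\le H_0}\frac{N_b}NA_b' .
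\]

\begin{lemma}\label{nonres}
There is an absolute $\delta>0$ such that $\sum_{\text{\rm non-resonant}}|T_{\mu\nu}|^2\ll R^{1-\delta}$.
\end{lemma}

\begin{lemma}\label{res}
We have $\frac5{2N}\sum_{\text{\rm resonant}}|T_{\mu\nu}|^2=\cJ_m+O(\Xi_m+R^{-1/20+\epsilon})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Lemmas \ref{nonres} and \ref{res}]
On the diagonal, $T_{\mu\mu}=\int_\Sigma(1-3\ip{\hat\mu}n^2)\,d\sigma$. The spherical averages of $\ip zn^2$ and of $\ip zn^2\ip z{n'}^2$ are $1/3$ and $(1+2\ip n{n'}^2)/15$. As in \cite{M}, \eqref{duke} then gives
\[
\frac1N\sum_\mu|T_{\mu\mu}|^2=\frac25(3\cI-A^2)+O(m^{-1/28+\epsilon}).
\]
Combining this with Proposition \ref{approx}, the two lemmas and \eqref{N}, we obtain
\begin{equation}\label{quant}
\Var(\cL)=\frac{\pi^2}{60}\frac mN\left[3\cI-A^2+\cJ_m+O(\Xi_m+m^{-\delta})\right]
\end{equation}
with $\delta>0$ absolute.

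Distinct $b,b'\in\cB$ of length at most $H_0$ satisfy $|\hat b\times\hat b'|\ge H_0^{-2}>2\theta$. So the sets defining the $A'_b$ are disjoint, and $\sum_{|b|\le H_0}A_b'\le A$. For every $H$, therefore,
\begin{equation}\label{Xi}
\Xi_m\le\sum_{|b|<H}A_b'+A\sup_{|b|\ge H}\frac{N_b}N .
\end{equation}
For fixed $b$ we have $A_b'\to0$ as $m\to\infty$. Lemma \ref{Nb} now shows that $\Xi_m\to0$, which proves \eqref{var}.

Suppose $\Sigma$ has finite type. Near each point, some iterated directional derivative of some coordinate of $n$ is bounded away from zero. By compactness and the van der Corput sublevel set estimate, there is $\kappa>0$ with $\operatorname{area}\{|n\times\omega|\le t\}\ll t^\kappa$, uniformly in the unit vector $\omega$. Thus every $\Sigma_b$ is null and $A_b'\ll\theta^\kappa$. By \eqref{Xi} and \eqref{Nbtriv}, $\Xi_m\ll H^3\theta^\kappa+R^\epsilon/H$ for $H\le R$. We take $H$ to be a small power of $R$.
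\end{proof}

\subsection{Oscillatory integrals without curvature}
For a bounded function $\psi$ on $\Sigma$ and $v\in\Z^3$, write $S_\psi(v):=\int_\Sigma\psi(\sigma)e(\ip v\sigma)\,d\sigma$. By \eqref{T},
\begin{equation}\label{TS}
|T_{\mu\nu}|\ll\sum_\psi|S_\psi(\mu-\nu)|,
\end{equation}
where $\psi$ runs over $1$ and the products $n_in_j$. Lift each patch to $\R^3$, and let $\lambda$ be the sum of the area measures of the lifts.

\begin{lemma}\label{meansq}
For $K\ge1$, we have $\sum_{|v|\le K}|S_\psi(v)|^2\ll_\psi K$ and $\int_{|\xi|\le K}|\widehat\lambda(\xi)|^2d\xi\ll K$.
\end{lemma}

\begin{proof}
Convolve $\psi\,d\sigma$ with the uniform probability measure on a ball of radius $1/(10K)$, whose Fourier transform is at least $1/2$ on $|\xi|\le K$. A ball of radius $t$ meets $\Sigma$ in area $O(t^2)$. So the convolution has $L^1$ norm $O(1)$ and supremum $O(K)$, and Parseval's identity gives the first bound. The second is proven in the same way on $\R^3$.
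\end{proof}

By \eqref{jarnik} and \eqref{TS}, it follows that
\begin{equation}\label{short}
\sum_{0<|\mu-\nu|\le K}|T_{\mu\nu}|^2\ll KR^\epsilon .
\end{equation}
To treat long differences, we majorise $S_\psi$ on a whole tube at once. For a unit vector $\omega$, let
\[
W(\omega):=\sup_{c\in\R}\lambda\{x:|\ip x\omega-c|\le1/R\}.
\]
By the pigeonhole principle, $W(\omega)\gg1/R$. We need the following `stationary set' estimate.

\begin{prop}[{Basu, Guo, Zhang and Zorin-Kranich \cite[Theorem 1.1]{BGZZ}}]\label{stat}
If $\phi$ is a bounded semialgebraic function on $[0,1]^2$ of complexity at most $k$, then
\[
\Big|\int_{[0,1]^2}e(\phi(y))\,dy\Big|\ll_k\sup_c\operatorname{meas}\{y:c\le\phi(y)\le c+1\}.
\]
\end{prop}

The same bound holds on any semialgebraic subset of $[0,1]^2$ of bounded complexity. To see this, redefine $\phi(y)=Ly_1$ outside the subset and let $L\to\infty$.

\begin{lemma}\label{maximal}
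Let $\psi$ be smooth on each patch. If $2\le|v|\le2R$ and $|v\times\omega|\le1$, then
\begin{equation}\label{SW}
S_\psi(v)\ll_\psi R^\epsilon\,\frac R{|v|}\,W(\omega).
\end{equation}
Moreover, $\int_{\mathcal S^2}W(\omega)^2d\omega\ll R^{-2}\log^2R$.
\end{lemma}

\begin{proof}
A lifted patch, parametrised by $\gamma$ on a triangle in $[0,1]^2$, contributes $\int a(y)e(\ip v{\gamma(y)})\,dy$ with $a$ smooth. Cut the triangle into $O(R^{2\epsilon})$ triangles of diameter at most $R^{-\epsilon}$. On each, replace $a$ and $\gamma$ by their Taylor polynomials $\tilde a$ and $\tilde\gamma$ of degree $\lceil2/\epsilon\rceil$. These are accurate to $O(R^{-2})$, so the integral changes by $O(1/R)$, which is admissible.

Write $\tilde a$ as an integral, over a bounded range of $t>0$, of $\mathbf 1_{\{\tilde a>t\}}-\mathbf 1_{\{\tilde a<-t\}}$. By Proposition \ref{stat}, each small triangle contributes
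\[
\ll\sup_c\lambda\{x:|\ip xv-c|\le2\}.
\]
Now $v=\ip v\omega\omega+O(1)$ with $|\ip v\omega|\ge|v|/2$, and $\lambda$ has bounded support. On that support, the last set is covered by $O(R/|v|)$ of the slabs defining $W(\omega)$. This proves \eqref{SW}.

For the second claim we use the Fourier argument familiar from the theory of the Radon transform \cite{OS}. Majorising $\mathbf 1_{[-1,1]}$ by an integrable function with Fourier transform supported in $[-1,1]$ gives
\[
R\,W(\omega)\ll1+\int_1^R|\widehat\lambda(t\omega)|\,dt .
\]
By Cauchy-Schwarz, polar coordinates and Lemma \ref{meansq},
\[
R^2\int_{\mathcal S^2}W^2d\omega\ll1+\log R\int_{1\le|\xi|\le R}\frac{|\widehat\lambda(\xi)|^2}{|\xi|}\,d\xi\ll\log^2R .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{nonres}}
Let $\mathcal N(\omega)$ be the number of non-resonant pairs with $|(\mu-\nu)\times\omega|\le1$. The exceptional line $\Z b$ of Theorem \ref{tube} contributes to it only if $|b|>H_0$, and then it contributes $O(R^{1+\epsilon}/H_0)$ by \eqref{Nbtriv}. So $\mathcal N(\omega)\ll R^{1-4\kappa}$ for some absolute $\kappa>0$, uniformly in $\omega$.

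By \eqref{short}, the pairs with $|\mu-\nu|\le R^{1-\kappa}$ contribute $O(R^{1-\kappa+\epsilon})$. For any other pair, the set of $\omega$ with $|(\mu-\nu)\times\omega|\le1$ has measure $\gg R^{-2}$. We average the square of \eqref{SW} over this set and use \eqref{TS}. The remaining non-resonant pairs then contribute
\[
\ll R^{2+2\kappa+\epsilon}\int_{\mathcal S^2}W(\omega)^2\mathcal N(\omega)\,d\omega\ll R^{1-2\kappa+\epsilon},
\]
by Lemma \ref{maximal}. \qed

\subsection{Proof of Lemma \ref{res}}
The resonant pairs are exactly the pairs $(\mu,g_b\mu)$ with $|b|\le H_0$, $\mu\in\E_b$ and $g_b\mu\ne\mu$. Put $v=\mu-g_b\mu$. By \eqref{short}, we may discard those with $|v|<\sqrt R$.

In $\cJ_m$ we may likewise discard the terms with $|v|<\sqrt R$ or $|b|>H_0$. Indeed, by \eqref{jarnik} and \eqref{Nbtriv} there are $O(R^{1+\epsilon}/H_0)$ such terms for each $b$, while $\sum_b\operatorname{area}(\Sigma_b)^2\le A^2$.

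Take one of the remaining pairs. Split the integral \eqref{T} with the cutoff $\chi(|n\times\hat b|^2/\theta^2)$, where $\chi$ is smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. On the complementary part, the amplitude has gradient $O(\theta^{-1})$, and the surface gradient of $\ip{\hat b}\sigma$ has length $|n\times\hat b|\ge\theta/2$. One integration by parts along this gradient on each patch, boundary terms included, bounds that part by $O(|v|^{-1}\theta^{-2})=O(R^{-1/5})$.

The part carrying the cutoff equals the integral over $\Sigma_b$, up to $O(A_b')$. On $\Sigma_b$, the vectors $\mu$ and $g_b\mu$ have the same tangential component. Therefore
\[
T_{\mu,g_b\mu}=\big(1-3\ip{\hat\mu}{\hat b}^2\big)\int_{\Sigma_b}e(\ip v\sigma)\,d\sigma+O(A_b'+R^{-1/5}).
\]
All terms here are bounded. We take squared moduli, sum over $\mu$ and $b$, and divide by $N$. The resulting error is $O(\Xi_m+H_0^3R^{-1/5})=O(\Xi_m+R^{-1/20})$. \qed

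\section{Fourth moment of $r$ and of its derivatives: proof of Lemma \ref{4mom}}\label{sec4}
Let $f=R^{-|\alpha|}\partial^\alpha r$ with $|\alpha|\le2$. This is a real function, with Fourier coefficients $O(1/N)$ supported on $\E$. If $c_k(v)$ denotes the $v$-th Fourier coefficient of $f^k$, then
\[
\iint_{\Sigma^2}f(\sigma-\sigma')^k\,d\sigma\,d\sigma'=\sum_{|v|\le kR}c_k(v)\,|S_1(v)|^2 .
\]
We have $c_2(0)\ll1/N$, and $c_2(v)\ll R^\epsilon/N^2$ for $v\ne0$ by \eqref{jarnik}. Since $f^6\ge0$, \eqref{C6} gives $|c_6(v)|\le c_6(0)\ll N^{-7/3+\epsilon}$. Lemma \ref{meansq} and \eqref{N} now yield
\[
\iint_{\Sigma^2}f^2\ll R^{-1+\epsilon},\qquad\iint_{\Sigma^2}f^6\ll R^{-4/3+\epsilon}.
\]
By Cauchy-Schwarz, $\iint_{\Sigma^2}f^4\ll R^{-7/6+\epsilon}$. It remains to sum over $\alpha$. \qed

\section{Planes and the limit law: proofs of Theorems \ref{plane} and \ref{clt}}\label{secpl}
\begin{proof}[Proof of Theorem \ref{plane}]
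For a plane, $\cI=A^2$. If the plane is not rational then $\cJ_m=0$, and (i) follows from Theorem \ref{main}.

If the normal is $b$, then $\Sigma_b=\Sigma$ and $\Xi_m=0$ for large $m$. Since $\mu-g_b\mu\in\Z b$, the integrand in \eqref{J} is constant on $\Sigma$. Lemma \ref{fixedb} gives $\cJ_m=2A^2\rho_b(m)+O(m^{-1/28+\epsilon})$, and (ii) follows from \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By Theorem \ref{main} and Proposition \ref{approx}, it suffices to treat $\cL[2]$, and the eigenvalues in \eqref{diagonalise} satisfy $\sum\theta_i^2\gg N$. The diagonal and resonant entries of $T$ are bounded, and each row and column contains $O(H_0^3)$ of them. The matrix of non-resonant entries has Hilbert-Schmidt norm $O(R^{(1-\delta)/2})$, by Lemma \ref{nonres}. Hence
\[
\max_i|\theta_i|\ll R^{3/20}+R^{(1-\delta)/2}=o(\sqrt N),
\]
and Lyapunov's central limit theorem applies to \eqref{diagonalise}.
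\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{appa}
Let $\Lambda$ be a positive integral ternary lattice of level $L$. Write $r(\Lambda,m)$ for its number of vectors of squared length $m$, and $r(\operatorname{spn}\Lambda,m)$, $r(\operatorname{gen}\Lambda,m)$ for the weighted averages over its spinor genus and its genus. We use the following weak form of the uniform estimates of Blomer \cite{Bl} and Waibel \cite[Lemma 14]{W}: for an absolute $C$,
\begin{equation}\label{waibel}
r(\Lambda,m)-r(\operatorname{spn}\Lambda,m)\ll\big(L\gcd(m,L^\infty)\big)^Cm^{13/28+\epsilon}.
\end{equation}
For odd primes $p$, the classical relation $r_3(p^2k)=\big(p+1-(\frac{-k}p)\big)r_3(k)-p\,r_3(k/p^2)$ gives by induction
\begin{equation}\label{hecke}
r_3(p^2k)\ge p\,r_3(k).
\end{equation}

Let $b\in\cB$ and $d\mid q(b)$. The lattice $\Lambda_d:=\{\mu\in\Z^3:d\mid\ip\mu b\}$ contains $\E_b$, and its level divides $4d^2$. Let $p^j$ exactly divide $d$. By Hensel's lemma, $b$ is congruent modulo $p^j$ to a primitive isotropic vector of $\Z_p^3$. Completing this vector to a hyperbolic pair, we find coordinates $(x,y,z)$ on $\Z_p^3$ in which it is $(0,1,0)$ and
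\begin{equation}\label{padic}
|\mu|^2=-x^2-yz,\qquad\Lambda_d\otimes\Z_p=\{p^j\mid z\}.
\end{equation}
So $\Lambda_d$ has a Jordan component of rank at least $2$ at every odd prime, and equals $\Z_2^3$ at $2$. Its genus is therefore a single spinor genus \cite[Chapter 11]{Ca}.

Recall that $\Z^3$ is alone in its genus. By Siegel's formula, $r(\operatorname{gen}\Lambda_d,m)/N=\prod_{p\mid d}\pi_p$. Here $\pi_p$ is the probability that $\mu\in\Lambda_d\otimes\Z_p$, when $\mu$ is drawn from $\{\mu\in\Z_p^3:|\mu|^2=m\}$ according to the normalised local density measure.

This measure is invariant under $O_3(\Z_p)$. By the construction of \eqref{padic}, that group acts transitively on primitive isotropic vectors. Up to units, these are the vectors $(st,s^2,-t^2)$ with $(s:t)\in\mathbb P^1(\Z_p)$. Hence $\pi_p$ is the probability that $p^j$ divides
\begin{equation}\label{binary}
-xst+\tfrac12(yt^2-zs^2),
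\end{equation}
where $(s:t)$ is uniform and independent of $\mu=(x,y,z)$. The binary form \eqref{binary} has discriminant $-m$.

\begin{proof}[Proof of Lemma \ref{Nb}]
By \eqref{Nbtriv} we may assume $|b|\le m^c$, for any fixed $c>0$. Let $d=p^j$ be the largest prime power dividing $q(b)$ whose exponent $j$ is $1$ or even. Then $d\to\infty$ as $|b|\to\infty$, so it suffices to prove
\begin{equation}\label{goal}
r(\Lambda_d,m)/N\ll d^{-1/2}+m^{-\delta}.
\end{equation}
Put $i=\lceil j/2\rceil$.

Suppose first that $p^{2i}\mid m$. Let $\Lambda'\subset\Z^3$ be the lattice defined by $p^i\mid x$ and $p^{2i}\mid z$. By \eqref{padic}, every $\mu\in\Lambda_d\cap\E$ lies in $\Lambda'$ if $j$ is even, and in $\Lambda'\cup p\Z^3$ if $j=1$. Again by \eqref{padic}, $p^{-i}\Lambda'$ is in the genus of $\Z^3$, hence isometric to it. So \eqref{hecke} gives
\[
r(\Lambda_d,m)\le2r_3(m/p^{2i})\le2Np^{-i},
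\]
which implies \eqref{goal}.

Suppose now that $p^{2i}\nmid m$. Then $\gcd(m,(2p)^\infty)\le2d$, and for small $c$ the error in \eqref{waibel} is $O(Nm^{-\delta})$. It remains to bound $\pi_p$. A primitive binary quadratic form vanishes modulo $p^l$ on a proportion $O(p^{-l/2})$ of $\mathbb P^1(\Z_p)$, as one sees by diagonalising it. If $p^k$ exactly divides $\mu$, then \eqref{binary} is $p^k$ times a primitive form. By Siegel's formula and \eqref{hecke}, the probability that $p^k\mid\mu$ is $r_3(m/p^{2k})/N\le p^{-k}$. Therefore
\[
\pi_p\ll\sum_{k\ge0}p^{-k}p^{-(j-k)/2}\ll d^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{fixedb}]
Take $d=q$, so that $\E_b=\Lambda_q\cap\E$. For $p^j$ exactly dividing $q$, the discriminant of \eqref{binary} is a unit. The form therefore has $1+(\frac{-m}p)$ zeros among the $p^{j-1}(p+1)$ points of $\mathbb P^1(\Z/p^j\Z)$. Thus $\prod\pi_p=\rho_b(m)$, and \eqref{waibel} gives $N_b/N=\rho_b(m)+O_b(m^{-1/28+\epsilon})$.

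On the unit sphere, $(1-3\ip z{\hat b}^2)^2-4/5$ is a sum of spherical harmonics of degrees $l=2$ and $l=4$. The theta series of $\Lambda_q$ with these harmonics are fixed cusp forms of weight $l+3/2$. The largest square dividing $m$ is coprime to their level. Iwaniec's bound \cite{Iw}, with the Shimura correspondence and Deligne's bound as in \cite{DSP}, shows that their $m$-th coefficients are $O_b(m^{l/2+13/28+\epsilon})$. Dividing by $m^{l/2}N$ completes the proof.
\end{proof}

\end{document}
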